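# A direct proof of the semi-Calabi–Yau mirror theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiodo, Kalashnikov and Veniani proved a mirror theorem for the Berglund–Hübsch orbifolds defined by $x_0^2+f=0$, and deduced Borcea–Voisin duality in every dimension. We give a short proof of both theorems in full generality, without Landau–Ginzburg models. A stratification by tori and a telescoping sum express the orbifold Hodge numbers as signed counts of blocks of zeros in the exponent matrix. Mirror symmetry is the transposition of these blocks.

## 1. Introduction

### 1.1 The theorems

Write $e(t)=\exp(2\pi\sqrt{-1}\,t)$, applied coordinatewise to vectors. Let $N=n+1\ge2$. Let $A=(a_{ij})_{0\le i,j\le n}$ be a matrix of non-negative integers with $\det A\ne0$, and put
$$W=\sum_i x^{A_i},\qquad x^{A_i}=\prod_j x_j^{a_{ij}}.$$
We assume that $W$ is an *invertible Calabi–Yau polynomial*: it has no critical point outside the origin, and the weights $w=A^{-1}(1,\dots,1)^T$ are positive with sum $1$. The matrix $A^T$ defines $W^\vee$ and $w^\vee$.

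The diagonal symmetry groups of $W$ and $W^\vee$ are
$$G=A^{-1}\mathbb Z^N/\mathbb Z^N,\qquad G^\vee=(A^T)^{-1}\mathbb Z^N/\mathbb Z^N,$$
where $g$ acts by the diagonal matrix $e(g)$. We represent their elements by vectors in $[0,1)^N$. The pairing $\langle g,h\rangle=e(h^TAg)$ identifies $G^\vee$ with the character group of $G$.

Fix a subgroup $H$ with $w\in H\subseteq G\cap \mathrm{SL}_N$, and let $H^\vee\subseteq G^\vee$ be its annihilator. Since $\langle w,h\rangle=\det e(h)$ and $\langle g,w^\vee\rangle=\det e(g)$, we also have $w^\vee\in H^\vee\subseteq \mathrm{SL}_N$. Put
$$\Lambda=\{e(tw):t\in\mathbb C\}\cong\mathbb C^*,\qquad U=\{W=0\}\setminus\{0\},\qquad \mathfrak X=[U/H\Lambda].$$
The orbifold $\mathfrak X$ has dimension $n-1$. For $\varepsilon\in G$, its $\varepsilon$-orbifold cohomology [CKV, §4] is
$$H^{p,q}_\varepsilon(\mathfrak X)=\bigoplus_{s\in\varepsilon H\Lambda}H^{p-a(s),\,q-a(s)}(X_s;\mathbb C)^H,\qquad X_s=U^s/\Lambda. \tag{1}$$
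Here $a(s)=\sum t_i$ if $s$ has eigenvalues $e(t_i)$, with $0\le t_i<1$, on the tangent space of $U$ at a fixed point. For $\varepsilon=0$ this is the Chen–Ruan cohomology $H_{\rm CR}$. The group $G$ acts on (1) by pullback.

Suppose now that $W=x_0^2+f(x_1,\dots,x_n)$. It is standard that $W^\vee$ is again an invertible Calabi–Yau polynomial (the appendix gives a proof), so $(W^\vee,H^\vee)$ defines an orbifold $\mathfrak X^\vee$. Both orbifolds carry the involution $\sigma=(\frac12,0,\dots,0)$. We denote its eigenspaces by superscripts $\pm$.

**Theorem A** ([CKV, Theorem A]). *For all $p,q$,*
$$H^{p,q}_{\rm CR}(\mathfrak X)^\pm\cong H^{n-1-p,\,q}_{\rm CR}(\mathfrak X^\vee)^\mp,\qquad H^{p,q}_\sigma(\mathfrak X)\cong H^{n-1-p,\,q}_\sigma(\mathfrak X^\vee).$$

Given $r$ such orbifolds $(\mathfrak X_i,\sigma_i)$, write $\sigma_I=\prod_{i\in I}\sigma_i$ for $I\subseteq\{1,\dots,r\}$. A subgroup $\Gamma\subseteq\prod_i\langle\sigma_i\rangle$ is *admissible* if $|J\setminus I|$ is even for all $\sigma_I,\sigma_J\in\Gamma$. For even $r$, the group generated by $\sigma_1\cdots\sigma_r$ is an example.

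**Theorem B** ([CKV, Theorem B], in the general form of [CKV, §6.5]). *If $\Gamma$ is admissible and $d=\sum_i\dim\mathfrak X_i$, then*
$$H^{p,q}_{\rm CR}\Big(\Big[\prod_i\mathfrak X_i\Big/\Gamma\Big]\Big)\cong H^{d-p,\,q}_{\rm CR}\Big(\Big[\prod_i\mathfrak X_i^\vee\Big/\Gamma\Big]\Big).$$

### 1.2 Previous proofs

The proof in [CKV] has three ingredients.

1. **The Landau–Ginzburg/Calabi–Yau correspondence** of Chiodo and Ruan [CR]. It converts (1) into a sum of Jacobi rings, using the Griffiths–Steenbrink description of primitive cohomology and a combinatorial model.
2. **The Landau–Ginzburg mirror theorem** of Kreuzer [Kre] and Krawitz [Kra]. It uses the classification of invertible polynomials [KS] and monomial bases of the Jacobi rings of chains and loops.
3. **A contraction isomorphism.** It is needed because the second theorem produces a group to which the first does not apply.

Chiodo and Kalashnikov [CK] extend this strategy to $x_0^k+f$. They derive the first ingredient from Yasuda's theorem on $K$-equivalence and an orbifold Thom isomorphism of Chiodo and Nagel.

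The second ingredient has other proofs, by Borisov [B] via vertex algebras and by Harder and Lee [HL] via irregular Hodge theory and tropical geometry. The shortest proof of its numerical form that I know is by Ebeling, Gusein-Zade and Takahashi [EGT]. They obtain a symmetric sum over pairs of group elements. To do so they quote Kreuzer's bases and compute separately with chains, odd loops and even loops.

### 1.3 What is new

The proof below uses none of the three ingredients. Its only external inputs are the classical facts listed in §3: the formal properties of Hodge–Deligne polynomials, the Lefschetz hyperplane theorem, and the cohomology of the Fermat hypersurface.

The new step is the proof of Lemma 2. One Fermat cover shows that the character of a class determines $q-p$, and the Lefschetz theorem determines $p+q$. Only a multiplicity is left to find, and it is obtained by setting $uv=1$ in a Hodge–Deligne polynomial. This needs no Jacobi ring of $W$, no bases and no case analysis. A telescoping sum (§5) then replaces the first ingredient, and an identity about zero blocks, equation (3), replaces the third.

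Several ideas are borrowed.

- The shape of Theorem 1 is that of the Landau–Ginzburg formula in [EGT].
- Ebeling and Gusein-Zade [EG1, EG2] used coordinate tori and block triangular matrices to prove duality for Euler characteristics.
- The Fermat cover is Shioda's [S2]. Kelly [Ke] applied it to the birationality of mirrors.
- The telescoping sum is a generating-function version of the diagram in [CR], which extends one of Boissière, Mann and Perroni.

We obtain the isomorphisms in Theorem A by comparing dimensions. This proves the theorem as stated, but does not single out a preferred map.

## 2. A formula, and the proofs of Theorems A and B

For $g\in[0,1)^N$ put
$$\operatorname{supp}g=\{j:g_j\ne0\},\qquad \operatorname{age}(g)=\sum_jg_j,\qquad \alpha(g)=\operatorname{age}(g)-\tfrac12|\operatorname{supp}g|.$$
With $c=(n-1)/2$, define the formal monomial
$$M(g,h)=u^{\,c+\alpha(g)-\alpha(h)}\,v^{\,c+\alpha(g)+\alpha(h)}.$$
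If $M(g,h)=u^pv^q$, then $M(h,g)=u^{n-1-p}v^q$.

A *zero block* of $A$ is a pair $(I,K)$ consisting of a set of rows and a set of columns, possibly empty, with $a_{ij}=0$ for all $i\in I$ and $j\in K$. The rows are linearly independent, so $|I|+|K|\le N$. Call the block *full* if equality holds. Define
$$m_A(g,h)=\Bigg|\sum_{\substack{(I,K)\text{ a full zero block}\\ I\supseteq\operatorname{supp}h,\ K\supseteq\operatorname{supp}g}}(-1)^{|I|}\Bigg|.$$
Transposition exchanges $I$ and $K$, which multiplies every sign by $(-1)^N$. Hence
$$m_{A^T}(h,g)=m_A(g,h). \tag{2}$$

A subscript $h$ on a representation denotes the eigenspace of the character $h$.

**Theorem 1.** *Let $W$ be any invertible Calabi–Yau polynomial, with $H$ as above. For $\varepsilon\in G$ and $h\in H^\vee$,*
$$\sum_{p,q}\dim H^{p,q}_\varepsilon(\mathfrak X)_h\;u^pv^q=\sum_{g\in\varepsilon+H}m_A(g,h)\,M(g,h).$$

We prove this in §§4–5. First we deduce the two theorems.

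**Proof of Theorem A.** Here $A=(2)\oplus B$, where $B$ is the exponent matrix of $f$. Write $g=(g_0,g')$ and $h=(h_0,h')$, with $g_0,h_0\in\{0,\frac12\}$.

The index $0$ cannot lie in both sets of a zero block. So the full zero blocks of $A$ arise from those of $B$ by adding $0$ to exactly one of $I$ and $K$. The two choices have opposite signs. Adding $0$ to $K$ meets the support conditions at $0$ exactly when $h_0=0$, and adding it to $I$ does so exactly when $g_0=0$. Therefore
$$m_A(g,h)=\begin{cases}m_B(g',h')&\text{if }g_0\ne h_0,\\0&\text{if }g_0=h_0.\end{cases} \tag{3}$$

The involution $\sigma$ acts on the $h$-eigenspace by $e(h_0)$, and $\alpha(g+\sigma)=\alpha(g)$. Apply Theorem 1 with $\varepsilon=0$ and with $\varepsilon=\sigma$. The Hodge polynomial of each space in the table is then the sum of $m_B(g',h')M(g,h)$ over the indicated pairs $(g,h)\in H\times H^\vee$.

| Space | Pairs |
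|---|---|
| $H_{\rm CR}(\mathfrak X)^+$ | $(g_0,h_0)=(\frac12,0)$ |
| $H_{\rm CR}(\mathfrak X)^-$ | $(g_0,h_0)=(0,\frac12)$ |
| $H_\sigma(\mathfrak X)$ | $g_0=h_0$ |

Passing to $\mathfrak X^\vee$ transposes $B$ and exchanges $g$ with $h$. By (2), this preserves the multiplicities. It replaces $p$ by $n-1-p$, exchanges the first two rows of the table, and preserves the third. ∎

**Proof of Theorem B.** This is the Künneth argument of [CKV]. An element $s\in\sigma H\Lambda$ acts trivially on $X_s$, so $\sigma$ acts on $X_s$ as an element of $H$ does. By (1), $\sigma$ acts trivially on $H_\sigma(\mathfrak X)$.

Fixed loci in a product are products, and ages add. So the Chen–Ruan cohomology of $[\prod_i\mathfrak X_i/\Gamma]$ is
$$\bigoplus_{\sigma_I\in\Gamma}V_I^\Gamma,\qquad V_I=\bigotimes_{i\in I}H_{\sigma_i}(\mathfrak X_i)\otimes\bigotimes_{i\notin I}H_{\rm CR}(\mathfrak X_i).$$
The tensor product of the isomorphisms of Theorem A maps $V_I$ onto its mirror counterpart and sends bidegree $(p,q)$ to $(d-p,q)$. It commutes with each $\sigma_J\in\Gamma$ up to the sign $(-1)^{|J\setminus I|}$, which equals $1$. It therefore identifies the $\Gamma$-invariants. ∎

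## 3. Three classical facts

Put $L=uv$ and $[k]=(L^k-1)/(L-1)$. In particular $[0]=0$ and $[-1]=-L^{-1}$. Let $\delta_h$ be $1$ for the trivial character and $0$ otherwise.

For a variety $Y$ with an action of a finite abelian group, and a character $h$, the Hodge–Deligne polynomial is
$$E_h(Y)=\sum_{i,p,q}(-1)^i\dim\big(\mathrm{Gr}_F^p\,\mathrm{Gr}^{\rm wt}_{p+q}H^i_c(Y;\mathbb C)\big)_h\,u^pv^q.$$
All our groups act by multiplying coordinates by roots of unity.

**(F1) Formal properties** (see [DK, §1] and [PS]).

- $E_h$ is additive over invariant stratifications.
- $E_h(Y\times\mathbb C^*)=(L-1)E_h(Y)$, and $E_h(\mathbb C^k)=\delta_hL^k$.
- $E_h$ does not change when $Y$ is divided by a subgroup on which $h$ is trivial.
- If $Z\subseteq\mathbb C^k$ is an invariant closed cone for positive weights, then $E_h(Z)=\delta_h+(L-1)E_h\big((Z\setminus0)/\mathbb C^*\big)$.

These express the long exact sequence, the Künneth formula, transfer, and the Gysin sequence, all of which are equivariant. For the last property, note that the quotient map is a $\mathbb C^*$-bundle on each coordinate torus.

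**(F2) The Lefschetz theorem** (see [D, Appendix B]). The cohomology of a weighted projective space with $k$ coordinates has basis $1,\eta,\dots,\eta^{k-1}$, where $\eta$ is an invariant class of type $(1,1)$. Let $k\ge2$, and let $X$ be the hypersurface defined by a weighted homogeneous polynomial with no critical point outside the origin. Then $H^i(X)$ is pure of weight $i$, and
$$H^*(X)=\langle1,\eta,\dots,\eta^{k-2}\rangle\oplus H^{k-2}_{\rm prim}(X).$$

**(F3) The Fermat hypersurface** [S1, Theorem I]. Let $k\ge2$. Write the characters of $\mu_D^k$ as $\zeta\mapsto\prod_i\zeta_i^{Dh_i}$, with $h_i\in\frac1D\mathbb Z\cap[0,1)$. The character $h$ occurs in the primitive cohomology of $\{\sum_i y_i^D=0\}\subset\mathbb P^{k-1}$ exactly when all $h_i\neq0$ and $\operatorname{age}(h)\in\mathbb Z$. It then occurs once, with Hodge type $(k-1-\operatorname{age}(h),\ \operatorname{age}(h)-1)$.

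We use these facts through one piece of notation. For an invariant function $P$ on $Y$, set
$$R_h(Y,P)=\frac{E_h(Y\cap\{P=0\})-L^{-1}E_h(Y)}{L-1}.$$
By (F1), $R_h$ is additive in $Y$ and unchanged by the finite quotients above. An extra factor $\mathbb C^*$ on which $P$ does not depend multiplies it by $L-1$.

Suppose $P$ is weighted homogeneous of positive degree on $\mathbb C^k$, with no critical point outside the origin. Let $X$ be its projective zero locus, and let $\mathcal H_h(X)=\sum\dim H^{p,q}(X)_h\,u^pv^q$. By (F1), $R_h(\mathbb C^k,P)=E_h(X)-\delta_h[k-1]$. So for $k\ge2$, (F2) shows that $(-1)^kR_h(\mathbb C^k,P)$ is the Hodge polynomial of $H^{k-2}_{\rm prim}(X)_h$. Hence
$$\mathcal H_h(X)=\delta_h[k-1]+(-1)^kR_h(\mathbb C^k,P), \tag{4}$$
*and the last term is homogeneous of degree $k-2$, with non-negative coefficients.* Both assertions also hold for $k=1$ and $k=0$. In those cases $X$ is empty, and $R_h$ equals $0$ and $\delta_hL^{-1}$ respectively.

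## 4. One sector

For $g\in G$, let $k_g$ be the number of coordinates fixed by $g$.

**Lemma 2.** *Let $g\in G$, and let $h\in G^\vee$ have integral age. Then*
$$L^{\operatorname{age}(g)}\,\mathcal H_h(X_g)=m_A(g,h)\,M(g,h)+\delta_h\,L^{\operatorname{age}(g)}[k_g-1].$$

**Proof.** For $J\subseteq\{0,\dots,n\}$, let $\mathbb C^J\subseteq\mathbb C^N$ be the coordinate subspace and $T^J=(\mathbb C^*)^J$ its open torus. Put $T=(\mathbb C^*)^N$.

*Step 1: the Fermat cover.* Choose an integer $D\ge1$ such that $DA^{-1}$ is integral. The isogeny
$$\phi:T\to T,\qquad y=e(t)\mapsto x=e(DA^{-1}t),$$
satisfies $\phi^*x^{A_i}=y_i^D$. Thus $\phi^{-1}(G)=\mu_D^N$. For $b\in\mathbb Z^N$ we have $\phi(e(b/D))=e(A^{-1}b)$ and $\langle A^{-1}b,h\rangle=e(h^Tb)$. So $h$ pulls back to the character of $\mu_D^N$ that is also called $h$ in (F3).

Put $\Phi=\sum_i y_i^D$ and
$$\gamma=u^{|\operatorname{supp}h|-1-\operatorname{age}(h)}\,v^{\operatorname{age}(h)-1}.$$
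By (F3), $R_h(\mathbb C^S,\Phi)$ equals $(-1)^{|S|}\gamma$ if $S=\operatorname{supp}h$, and $0$ otherwise. This includes $|S|\le1$, by the values given after (4), because a vector of integral age cannot have support of size one. Inclusion–exclusion over $S\subseteq I$ gives
$$R_h(T^I,\Phi)=\begin{cases}(-1)^{|I|}\gamma&\text{if }I\supseteq\operatorname{supp}h,\\0&\text{otherwise.}\end{cases} \tag{5}$$

*Step 2: the strata.* Given $J$, let $I=I(J)$ be the set of $i$ such that $x^{A_i}$ involves only variables in $J$. This is the largest $I$ for which $(I,J^c)$ is a zero block. In particular $|I|\le|J|$.

On $T^J$ we have $W=\sum_{i\in I}x^{A_i}$. Multiply by the missing factors $\mathbb C^*$, pull back by $\phi$, and split off the unused factors:
$$
\begin{aligned}
(L-1)^{N-|J|}R_h(T^J,W)&=R_h\Big(T,\sum_{i\in I}x^{A_i}\Big)\\
&=R_h\Big(T,\sum_{i\in I}y_i^D\Big)=(L-1)^{N-|I|}R_h(T^I,\Phi).
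\end{aligned}
$$
Let $F$ be the complement of $\operatorname{supp}g$, so that $\mathbb C^F$ is the fixed space of $g$. Summing over $J\subseteq F$ and using (5), we get
$$R_h(\mathbb C^F,W)=\gamma\,Q(L),\qquad Q(L)=\sum_{\substack{J\subseteq F\\ I(J)\supseteq\operatorname{supp}h}}(-1)^{|I(J)|}(L-1)^{|J|-|I(J)|}.$$
At $L=1$ only the terms with $|I(J)|=|J|$ survive. Under $J\mapsto(I(J),J^c)$ they correspond bijectively to the full zero blocks in the definition of $m_A(g,h)$. Hence $|Q(1)|=m_A(g,h)$.

*Step 3: homogeneity.* At a point $x\in\mathbb C^F$ the covector $dW_x$ is $g$-invariant, so $\partial_jW(x)=0$ for $j\notin F$. Thus $W|_{\mathbb C^F}$ has no critical point outside the origin, and (4) applies to $X_g$ with $k=k_g$.

It follows that $(-1)^k\gamma\,Q(uv)$ is homogeneous of degree $k-2$, with non-negative coefficients. Each of its monomials $u^pv^q$ has $q-p=2\alpha(h)$, because $\gamma$ does. So it has at most one term:
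$$(-1)^kR_h(\mathbb C^F,W)=m_A(g,h)\;u^{k/2-1-\alpha(h)}\,v^{k/2-1+\alpha(h)}.$$
Substitute this into (4) and multiply by $L^{\operatorname{age}(g)}$. The lemma follows, since $\operatorname{age}(g)+k/2-1=c+\alpha(g)$. ∎

## 5. Proof of Theorem 1

Fix $h\in H^\vee$. Its age is an integer, because $w\in H$. By (1), the left side of Theorem 1 is $\sum_sL^{a(s)}\mathcal H_h(X_s)$.

*The sectors.* An element $s\in\varepsilon H\Lambda$ has the form $e(g+\theta w)$ with $g\in\varepsilon+H$. If it fixes a nonzero vector, then $\theta$ is real. Since $w\in H$, we may take $0\le\theta<1$. The pair $(g,\theta)$ is then unique, because $W\circ s=e(\theta)W$.

The same equation shows that $s$ acts by $e(\theta)$ on the normal line to $U$ at a fixed point. Writing $\{\cdot\}$ for the fractional part and using $\sum_j w_j=1$, we find that $a(s)$ equals
$$a_g(\theta):=\sum_j\{g_j+\theta w_j\}-\theta=\operatorname{age}(g)-\sum_j\lfloor g_j+\theta w_j\rfloor. \tag{6}$$

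For $\theta=0$, the contribution of $s$ is given by Lemma 2. For $0<\theta<1$, the equation $W\circ s=e(\theta)W$ forces $W$ to vanish on the fixed space of $s$. That space has dimension
$$k_g(\theta)=\#\{j:g_j+\theta w_j\in\mathbb Z\},$$
which is nonzero for only finitely many $\theta$. So $X_s$ is a weighted projective space, possibly empty, and it contributes $\delta_hL^{a_g(\theta)}[k_g(\theta)]$.

The total is therefore
$$\sum_{g\in\varepsilon+H}\big(m_A(g,h)M(g,h)+\delta_hC_g\big),\qquad C_g=L^{\operatorname{age}(g)}[k_g-1]+\sum_{0<\theta<1}L^{a_g(\theta)}[k_g(\theta)].$$
It remains to show that $\sum_gC_g=0$.

*The cancellation.* Put $b(g)=\operatorname{age}(g)+k_g-1$. By the second expression in (6), $a_g$ is a right-continuous step function. It starts at $\operatorname{age}(g)$ and drops by $k_g(\theta)$ at each $\theta\in(0,1)$. By the first expression, its limit as $\theta\uparrow1$ is $b(g+w)$: each zero coordinate of $g+w$ gives a fractional part tending to $1$.

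Since $(L-1)L^a[k]=L^{a+k}-L^a$, the sum over $\theta$ telescopes:
$$(L-1)\,C_g=\big(L^{b(g)}-L^{\operatorname{age}(g)}\big)+\big(L^{\operatorname{age}(g)}-L^{b(g+w)}\big)=L^{b(g)}-L^{b(g+w)}.$$
Translation by $w$ permutes $\varepsilon+H$, so $\sum_gC_g=0$. This proves Theorem 1, and with it Theorems A and B. ∎

**Example.** Let $f=x_1^4x_3+x_2^6+x_1x_3^7$. Then $W^\vee=W$ and $w=\frac1{18}(9,4,3,2)$, and we may take $H=H^\vee=\langle w\rangle$. The pairs that contribute to $H_\sigma$ are $(iw,0)$ and $(0,iw)$ for $i=2,4,8,10,14,16$, each with multiplicity one. For these $i$, the number $\alpha(iw)$ takes each of the values $\pm\frac12$ three times. So $\dim H^{p,q}_\sigma=3$ for $p,q\in\{\frac12,\frac32\}$, in agreement with the geometric computation in [CKV, §6.4].

## Appendix. The mirror is well defined

We check that if $W=x_0^2+f$ is an invertible Calabi–Yau polynomial, then so is $W^\vee$. This is part of the standard setup (compare [KS]) and is needed only for $\mathfrak X^\vee$ to make sense.

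If $n=1$, then $W=W^\vee=x_0^2+x_1^2$. Let $n\ge2$. Then $w_1,\dots,w_n<\frac12$, so every monomial of $f$ has degree at least $3$.

Since $df$ does not vanish on the punctured $x_i$-axis, $f$ contains a monomial $x_i^{a_i}$ or $x_i^{a_i}x_{\pi(i)}$, with $a_i\ge2$ and $\pi(i)\ne i$. These $n$ monomials are distinct, so they are all the monomials of $f$. The partial map $\pi$ is injective. Indeed, if $\pi(i)=\pi(j)$ with $i\ne j$, then every point of the $(x_i,x_j)$-plane with $x_i^{a_i}+x_j^{a_j}=0$ is critical. So, after renumbering its variables, $f^\vee$ has the same shape with $\rho=\pi^{-1}$ in place of $\pi$.

At a critical point of $f^\vee$, the equations $x_j\partial_jf^\vee=0$ and the invertibility of the exponent matrix force every monomial to vanish. If some $x_i\ne0$, then $j=\rho(i)$ is defined and $x_j=0$. But then $\partial_jf^\vee=x_i^{a_i}\ne0$, a contradiction.

The weights of $f^\vee$ form the fixed point of the map $t\mapsto\big((1-t_{\rho(i)})/a_i\big)_i$, where $t_{\rho(i)}=0$ if $\rho(i)$ is undefined. This map is a contraction sending $[0,\frac12]^n$ into $(0,\frac12]^n$, so the weights are positive. Finally, $\sum_j w_j^\vee$ and $\sum_j w_j$ both equal the sum of the entries of $A^{-1}$. ∎
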